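\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G_{\mathcal R}}
\let\phi=\varphi

\title{A short proof of the integral expression for the stationary
distribution of reflected Brownian motion in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franceschi and Raschel computed the Laplace transform of the stationary
distribution of obliquely reflected Brownian motion in a wedge by solving a
Carleman boundary value problem. We show by the maximum principle that the
boundary Laplace transform sends a half-strip into a half-plane. Their
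expression is then the Poisson--Schwarz formula for its logarithm. The proof
covers every drift for which a stationary distribution exists. For some drifts
with a positive coordinate the expression needs a correction, which we give.
\end{abstract}

\section{Introduction and main results}

The stationary distribution of reflected Brownian motion in a quadrant was
determined by Franceschi and Raschel \cite{FR19}, using the theory of boundary
value problems (BVPs) on open contours. This paper gives a proof in which that
theory is replaced by one observation: the unknown functions are Laplace
transforms of \emph{positive} measures.

\subsection*{Reflected Brownian motion in the quadrant}

We consider the semimartingale in $\mathbb R_+^2$
\[
 Z(t)=Z(0)+B(t)+\mu t+RL(t).
\]
Here $B$ is a Brownian motion with positive definite covariance
$\Sigma=(\sigma_{ij})$, the drift is $\mu=(\mu_1,\mu_2)^\top$, and the
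reflection matrix $R=(r_{ij})$ has columns $R^1,R^2$. Each $L^j$ is continuous
and non-decreasing, starts at $0$, and grows only when $Z^j=0$. Any convex
wedge reduces to this setting by a linear map. Throughout we assume the
condition for the existence of a stationary distribution $\Pi$
(see \cite{HR93,DM11}):
\begin{equation}\label{eq:stable}
 r_{11}>0,\quad r_{22}>0,\quad \det R>0,\quad
 r_{22}\mu_1-r_{12}\mu_2<0,\quad r_{11}\mu_2-r_{21}\mu_1<0.
\end{equation}

Before \cite{FR19}, explicit results concerned special parameters: product
forms \cite{HW87b}, sums of exponentials \cite{DiMo09}, symmetric models
\cite{Fos82}, identity covariance \cite{Fod84} and orthogonal reflections
\cite{FR17}. The BVP method comes from random walks \cite{FIM99}, and was
applied to a related diffusion in \cite{BF87}. To our knowledge it has remained
the only route to the general formula. It is the one presented in the recent
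survey \cite{Fr26}, and it is used for the half-plane in \cite{Fl26}. The
integral-free formulas of \cite{BEFHR} require relations between the angles of
the model.

\subsection*{Laplace transforms and functional equation}

Let $\phi(\theta)=\mathbb E_\Pi[e^{\theta\cdot Z(0)}]$ and
\[
 \phi_1(\theta_2)=\mathbb E_\Pi\int_0^1e^{\theta_2Z^2(t)}\,\mathrm dL^1(t),
 \qquad
 \phi_2(\theta_1)=\mathbb E_\Pi\int_0^1e^{\theta_1Z^1(t)}\,\mathrm dL^2(t).
\]
Our only probabilistic input, which is also the starting point of \cite{FR19},
is the following consequence of It\^o's formula (see \cite{HW87a,DH92} and
\cite[Lemma 4.1]{DM11}). Each $\phi_j$ is the Laplace transform of a finite
positive measure $\nu_j$ on $\mathbb R_+$, and for $\Re\theta_1\leq0$,
$\Re\theta_2\leq0$,
\begin{equation}\label{eq:FE}
 -\gamma(\theta)\phi(\theta)
 =\gamma_1(\theta)\phi_1(\theta_2)+\gamma_2(\theta)\phi_2(\theta_1),
\end{equation}
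where $\gamma(\theta)=\frac12\theta\cdot\Sigma\theta+\mu\cdot\theta$ and
$\gamma_j(\theta)=R^j\cdot\theta$. The dot product is bilinear.

Put $m_j=\nu_j(\mathbb R_+)$. The first-order terms of \eqref{eq:FE} at the
origin give
\begin{equation}\label{eq:mass}
 -\mu=m_1R^1+m_2R^2,
\end{equation}
so that $m_1,m_2>0$ by \eqref{eq:stable}. Thus $\phi_j$ is holomorphic in the
open left half-plane, continuous and bounded on its closure, and positive on
$(-\infty,0]$.

\subsection*{Kernel and associated quantities}

We keep the notation of \cite{FR19}. The real zeros of the kernel $\gamma$ form
an ellipse. The extreme values $\theta_j^-<\theta_j^+$ of $\theta_j$ on it are
the branch points. We write $(\theta_1^-,v)$ for its leftmost point, so that
$v$ is the number $\Theta_2^-(\theta_1^-)$ of \cite{FR19}. The curve
\[
 \R=\{\theta_2\in\mathbb C:\ \gamma(\theta_1,\theta_2)=0
 \text{ for some }\theta_1\in(-\infty,\theta_1^-]\}
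\]
is a branch of a hyperbola, or a vertical line, with vertex $v$. Its lower half
$\R^-$ is oriented away from $v$. Let $\G$ be the component of
$\mathbb C\setminus\R$ containing $(-\infty,v)$.

For $\theta_2\in\R$, let $\Theta_1^-(\theta_2)$ be the root of
$\gamma(\cdot,\theta_2)$ with the smaller real part, and set
\[
 G(\theta_2)=\frac{\gamma_1}{\gamma_2}\bigl(\Theta_1^-(\theta_2),\theta_2\bigr)\,
 \frac{\gamma_2}{\gamma_1}
 \bigl(\Theta_1^-(\overline{\theta_2}),\overline{\theta_2}\bigr),
\]
the value at $v$ being a limit. Lastly, with $T_a(x)=\cos(a\arccos x)$ on
$\mathbb C\setminus(-\infty,-1]$, set
\[
 \beta=\arccos\Bigl(-\frac{\sigma_{12}}{\sqrt{\sigma_{11}\sigma_{22}}}\Bigr),
 \qquad
 w(\theta_2)=T_{\pi/\beta}
 \Bigl(-\frac{2\theta_2-(\theta_2^++\theta_2^-)}{\theta_2^+-\theta_2^-}\Bigr).
\]

\subsection*{Main result}

\begin{thm}\label{thm:main}
Assume \eqref{eq:stable}. Then $\phi_1$ extends meromorphically to $\G$, where
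\begin{multline}\label{eq:main}
 \phi_1(\theta_2)=K\,\nu_1(\mathbb R_+)
 \left(\frac{w(0)-w(p)}{w(\theta_2)-w(p)}\right)^{-\chi}\\
 \times\exp\left\{\frac1{2i\pi}\int_{\R^-}\log G(\theta)
 \left[\frac{w'(\theta)}{w(\theta)-w(\theta_2)}
 -\frac{w'(\theta)}{w(\theta)-w(0)}\right]\mathrm d\theta\right\}.
\end{multline}
In this formula,
\begin{itemize}
\item $\displaystyle\nu_1(\mathbb R_+)=\frac{r_{12}\mu_2-r_{22}\mu_1}{\det R}$
 and $\displaystyle p=\frac{2r_{11}(\mu_1r_{21}-\mu_2r_{11})}
 {r_{11}^2\sigma_{22}-2r_{11}r_{21}\sigma_{12}+r_{21}^2\sigma_{11}}$;
\item $\chi=-1$ if $\gamma_1(\theta_1^-,v)>0$ and $\mu_2\leq0$; otherwise
 $\chi=0$ and the corresponding factor is $1$;
\item $\log G$ is the continuous logarithm on $\R^-$ with
 $\log G(v)\in i(-\pi,\pi]$;
\item $K=1$ if $v\geq0$; otherwise $K$ is the finite product of ratios of sines
 given in \eqref{eq:K}.
\end{itemize}
Exchanging the indices $1$ and $2$ gives $\phi_2$, and then \eqref{eq:FE}
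gives $\phi$.
\end{thm}

Let us compare this statement with \cite[Theorem 1]{FR19}, which has the same
hypothesis.
\begin{itemize}
\item If $v\geq0$, then $\mu_2\leq0$ and $K=1$, and the two statements are
 identical. This case contains all drifts with $\mu_1\leq0$ and $\mu_2\leq0$
 (Lemma~\ref{lem:dictionary}). The detailed proof in \cite{FR19} assumes
 $\mu_1<0$ and $\mu_2<0$.
\item The other drifts are discussed briefly in \cite[Section 3.6]{FR19}, where
 the formula is asserted without $K$ and without the condition $\mu_2\leq0$ in
 $\chi$. In that form it is false whenever $v<0$
 (Remark~\ref{rem:correction}). Theorem~\ref{thm:main} therefore gives the
 original formula wherever it is true, and corrects it elsewhere.
\end{itemize}

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim}: method, two classical facts, and
 parametrization of the kernel.
\item Section~\ref{sec:proof}: proof of Theorem~\ref{thm:main}.
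\end{itemize}

\section{Methodology and analytic preliminaries}\label{sec:prelim}

\subsection{Methodology and relation to earlier work}

We parametrize the lower half of $\G$ by a half-strip, and proceed in three
steps.
\begin{enumerate}[label=(\arabic*)]
\item We continue $\phi_1$ to the half-strip. The positivity of $\phi_1$ and
 $\phi_2$ on $(-\infty,0]$ gives its argument on the whole boundary
 (Section~\ref{sec:continuation}).
\item The maximum principle shows that $\Im\phi_1<0$ inside
 (Section~\ref{sec:sign}).
\item Hence $\arg\phi_1$ is a bounded harmonic function, and Poisson's formula
 gives \eqref{eq:main} (Section~\ref{sec:poisson}).
\end{enumerate}
The proof in \cite{FR19} eliminates $\phi_2$ and keeps the relation
$\phi_1(\overline{\theta_2})=G(\theta_2)\phi_1(\theta_2)$ on $\R$, which
determines $\arg\phi_1$ only modulo $\pi$. It then passes to a Riemann problem
on a segment and computes its index. A solution is built by the
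Sokhotski--Plemelj formulas, and is identified with $\phi_1$ through endpoint
estimates for Cauchy integrals and Liouville's theorem, in two separate cases.
Step (2) makes all of this unnecessary. In addition, the study of the
continuation domain in \cite[Section 2.4]{FR19} is replaced by the identity
\eqref{eq:cover}, valid for every drift.

Several ingredients are borrowed, and are proved again below. The
parametrization, the continuation formula and the difference equation of
Section~\ref{sec:negative} come from \cite{FK17}; our use of angles follows
\cite{BEFHR}. The map $w$ is from \cite{FR17}, after \cite{Fos82,BF87}. The
sign of $\Im(\gamma_1\overline{\gamma_2})$ on $\R$ appears in the index
computation of \cite[Section 3.4]{FR19}. Step (3) is the classical exponential
representation of functions with values in a half-plane \cite{AD57}. Such
functions play a similar role for the Wiener--Hopf factors of certain L\'evy
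processes \cite{Ro83,Kw19}. We have not seen step (2) used for reflected
Brownian motion.

\subsection{Two classical facts}

Let $\mathbb H$ be the open upper half-plane. We use the following two results,
for which see \cite[Chapter I]{GM05}.

\smallskip\noindent\emph{Lindel\"of's maximum principle.}
Let $U$ be harmonic and bounded above in a domain $D\subset\mathbb H$. If
$\limsup U\leq0$ at every finite boundary point except $t_1,\dots,t_n$, then
$U\leq0$. (Apply the usual maximum principle to
$U+\varepsilon\log\bigl(|z+i|^{-n-1}\prod_j|z-t_j|\bigr)$ and let
$\varepsilon\downarrow0$.)

\smallskip\noindent\emph{The Poisson--Schwarz formula.}
Let $f$ be holomorphic in $\mathbb H$. Suppose that $\Im f$ is bounded and has
a limit $h(t)$ at all but finitely many $t\in\mathbb R$. Then
\begin{equation}\label{eq:schwarz}
 f(z)-f(z_0)=\frac1\pi\int_{\mathbb R}h(t)
 \Bigl[\frac1{t-z}-\frac1{t-z_0}\Bigr]\mathrm dt,
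 \qquad z,z_0\in\mathbb H.
\end{equation}
(By Lindel\"of's principle, $\Im f$ is the Poisson integral of $h$. So the two
sides have the same imaginary part, are holomorphic in $z$, and vanish at
$z_0$.)

\subsection{Parametrization of the kernel}

Write $e(s)=(\cos s,\sin s)^\top$, and note that
\begin{equation}\label{eq:sines}
 \sin(\beta-u)\,e(0)+\sin u\;e(\beta)=\sin\beta\;e(u).
\end{equation}
Let $M$ be the matrix with columns $e(0)/(\sqrt{\sigma_{11}}\sin\beta)$ and
$e(\beta)/(\sqrt{\sigma_{22}}\sin\beta)$. Then $\det M>0$,
$M^\top M=\Sigma^{-1}$, and by \eqref{eq:sines},
\begin{equation}\label{eq:Minv}
 M^{-1}e(u)=\bigl(\sqrt{\sigma_{11}}\sin(\beta-u),\
 \sqrt{\sigma_{22}}\sin u\bigr)^\top.
\end{equation}
Introduce polar coordinates $MR^j=\ell_je(\omega_j)$ and
$-M\mu=\kappa e(s_0)$, with $\ell_j,\kappa>0$. Using in turn $r_{11}>0$,
$\det R>0$ and \eqref{eq:mass}, we can choose
\[
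 \beta-\pi<\omega_1<\beta,\qquad \omega_1<\omega_2<\omega_1+\pi,\qquad
 \omega_1<s_0<\omega_2.
\]
Then $r_{22}>0$ forces $\omega_2<\pi$. Set $s_j=2\omega_j-s_0$ for $j=1,2$, and
$\tau=\min(s_0,2\beta-s_0)=\beta-|\beta-s_0|$. The inequalities above give
\begin{equation}\label{eq:order}
 \beta-\pi<\tau\leq\beta,\qquad \beta-2\pi<s_1<\tau\leq s_0<\pi,\qquad
 s_0<s_2<2\pi-s_0.
\end{equation}

We have
$\gamma\bigl(\kappa M^\top(e(s_0)-\xi)\bigr)=\frac{\kappa^2}2(\xi\cdot\xi-1)$.
Taking $\xi=e(s)$ with $s\in\mathbb C$, we find that $\gamma$ vanishes at
$(x(s),y(s))$, where
\[
 x(s)=\rho_1(\cos s_0-\cos s),\qquad
 y(s)=\rho_2\bigl(\cos(\beta-s_0)-\cos(\beta-s)\bigr),\qquad
 \rho_j=\frac{\kappa}{\sqrt{\sigma_{jj}}\sin\beta}.
\]
Real values of $s$ describe the whole ellipse. Moreover,
\begin{equation}\label{eq:signs}
 x\leq0\ \text{ on }[-|s_0|,|s_0|],\qquad
 y\leq0\ \text{ on }[\tau,2\beta-\tau],
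\end{equation}
with equality exactly at the endpoints. The boundary polynomials factorize:
\begin{equation}\label{eq:gammaj}
 \gamma_j(x(s),y(s))=\kappa\ell_j\bigl(\cos(s_0-\omega_j)-\cos(s-\omega_j)\bigr)
 =2\kappa\ell_j\sin\frac{s-s_0}2\,\sin\frac{s-s_j}2.
\end{equation}
Hence $-\gamma_2/\gamma_1$ becomes
\begin{equation}\label{eq:Q}
 Q(s)=\frac{\ell_2\sin\frac{s_2-s}2}{\ell_1\sin\frac{s-s_1}2}
 =A\cot\frac{s-s_1}2+A',\qquad
 A=\frac{\ell_2}{\ell_1}\sin(\omega_2-\omega_1)>0,\quad A'\in\mathbb R.
\end{equation}
In particular $\Im Q<0$ in $\mathbb H$, as is the case for the cotangent.

Finally, let
\[
 S=\{s:\ 0<\Re s<\beta,\ \Im s>0\},\qquad \zeta(s)=-\cos(\pi s/\beta).
\]
The function $\zeta$ maps $S$ conformally onto $\mathbb H$, and is a
homeomorphism between their closures. It sends the sides $i\mathbb R_+$,
$[0,\beta]$ and $\beta+i\mathbb R_+$ onto $(-\infty,-1]$, $[-1,1]$ and
$[1,\infty)$, respectively. The next lemma expresses the notation of
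Theorem~\ref{thm:main} in the variable $s$.

\begin{lem}\label{lem:dictionary}
The following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $(\theta_1^-,v)=(x(0),y(0))$, $\R^-=y(i\mathbb R_+)$, and $y(S)$ is the
 part of $\G$ below the real axis.
\item $w(y(s))=\zeta(s)$ for $|\Re s-\beta|<\pi$.
\item $G(y(s))=\overline{Q(s)}/Q(s)$ for $s\in i(0,\infty)$.
\item $p=y(s_1)$, and $\chi=-1$ if and only if $s_1>0$.
\item $\mu_1,\mu_2\leq0\ \Longrightarrow\ v\geq0\ \Longleftrightarrow\
 \tau\geq0\ \Longrightarrow\ \mu_2\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On $\mathbb R$, the function $x$ is minimal at $0$. As $\eta$ runs through
$\mathbb R_+$, the point $x(\pm i\eta)$ runs through $(-\infty,\theta_1^-]$.
The two corresponding roots are $y(\pm i\eta)$, with imaginary parts
$\mp\rho_2\sin\beta\sinh\eta$. Next, $y$ maps
$\{\beta-\pi<\Re s<\beta,\ \Im s>0\}$ conformally onto the lower half-plane.
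It thus maps $S$ onto the part of that half-plane bounded by
$y(\partial S)=\R^-\cup(-\infty,v]$.

(ii) Since $\theta_2^\pm=\rho_2(\cos(\beta-s_0)\pm1)$, we have
$w(y(s))=T_{\pi/\beta}(\cos(\beta-s))=\cos(\pi-\pi s/\beta)$.

(iii) The roots of $\gamma(\cdot,y(s))$ are $x(s)$ and
$x(2\beta-s)=x(s)+2\rho_1\sin\beta\sin(\beta-s)$. For $s\in i\mathbb R$ the
first has the smaller real part, and $\overline{y(s)}=y(\overline s)$. So
$G(y(s))=Q(\overline s)/Q(s)$.

(iv) By \eqref{eq:gammaj} and $0<s_0-s_1<2\pi$, the point $(x(s_1),y(s_1))$
equals $\lambda(-r_{21},r_{11})$ for some $\lambda\neq0$. Solving $\gamma=0$
for $\lambda$ gives $\lambda r_{11}=p$. By \eqref{eq:gammaj} and
\eqref{eq:order}, $\gamma_1(\theta_1^-,v)$ has the sign of $s_0s_1$. By
\eqref{eq:Minv}, $\mu_2$ has the sign of $-s_0$. As $s_1<s_0$, the claim on
$\chi$ follows.

(v) The number $v=\rho_2(\cos(\beta-\tau)-\cos\beta)$ has the sign of $\tau$,
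and $\tau\geq0$ means $0\leq s_0\leq2\beta$. By \eqref{eq:Minv}, the condition
$\mu_1,\mu_2\leq0$ means $0\leq s_0\leq\beta$.
\end{proof}

\section{A proof of Theorem \ref{thm:main} via the maximum principle}
\label{sec:proof}

\subsection{Continuation and boundary values}\label{sec:continuation}

Whenever $\Re x(s)\leq0$ and $\Re y(s)\leq0$, we have
\begin{equation}\label{eq:reduced}
 \ell_1\sin\frac{s-s_1}2\;\phi_1(y(s))=\ell_2\sin\frac{s_2-s}2\;\phi_2(x(s)).
\end{equation}
For $s\notin s_0+2\pi\mathbb Z$ this follows from \eqref{eq:FE} and
\eqref{eq:gammaj}. For the remaining $s$, write \eqref{eq:mass} as
$\kappa e(s_0)=m_1\ell_1e(\omega_1)+m_2\ell_2e(\omega_2)$ and take the
component orthogonal to $e(s_0)$.

By \eqref{eq:order}, the only pole that $Q$ can have in $\overline S$ is $s_1$.
For $s\in\overline S\setminus\{s_1\}$ we set
\begin{equation}\label{eq:F}
 F(s)=\begin{cases}
 \phi_1(y(s))&\text{if }\Re y(s)\leq0,\\
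 Q(s)\,\phi_2(x(s))&\text{if }\Re x(s)\leq0.
 \end{cases}
\end{equation}

\begin{lem}\label{lem:F}
The function $F$ is well defined and continuous on
$\overline S\setminus\{s_1\}$, holomorphic in $S$, and bounded outside any
neighborhood of $s_1$. Moreover,
\begin{enumerate}[label={\rm(\alph*)}]
\item $F/Q>0$ on $i(0,\infty)$, and $F>0$ on $\beta+i\mathbb R_+$;
\item $(s-s_1)F(s)>0$ for $s\in[0,\beta]\setminus\{s_1\}$;
\item if $s_1\geq0$, then $F(s)=c/(s-s_1)+O(1)$ near $s_1$, with $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=u+i\eta\in\overline S$. The dot product of \eqref{eq:sines} with
$\Re(e(s_0)-e(s))=e(s_0)-e(u)\cosh\eta$ is
\begin{equation}\label{eq:cover}
 \frac{\sin(\beta-u)}{\rho_1}\,\Re x(s)+\frac{\sin u}{\rho_2}\,\Re y(s)
 =\sin\beta\,\bigl(\cos(s_0-u)-\cosh\eta\bigr).
\end{equation}
The two coefficients on the left are non-negative and not both zero. The
right-hand side is non-positive, and is negative in $S$. Hence the two closed
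sets in \eqref{eq:F} cover $\overline S$, and the open sets $\{\Re y<0\}$ and
$\{\Re x<0\}$ cover $S$. The two definitions agree on the overlap by
\eqref{eq:reduced}. Since $\phi_1$ and $\phi_2$ are bounded, and $Q$ is bounded
on $\overline S$ away from $s_1$, the first assertion follows.

Item (a) holds because $x$ is real and non-positive on $i\mathbb R_+$, and so
is $y$ on $\beta+i\mathbb R_+$.

If $s\in[0,\beta]$ and $s\geq\tau$, then $s>s_1$, and $F(s)=\phi_1(y(s))>0$ by
\eqref{eq:signs}. If $0\leq s<\tau$, then $x(s)<0$ by \eqref{eq:signs}, while
$0<s_2-s<2\pi$ and $|s-s_1|<2\pi$ by \eqref{eq:order}. So for $s\neq s_1$, both
$Q(s)$ and $F(s)$ have the sign of $s-s_1$. This proves (b).

Finally, if $s_1\geq0$ then $x(s_1)<0$, as just seen. So $\phi_2\circ x$ is
holomorphic near $s_1$, and (c) holds with $c=2A\phi_2(x(s_1))$.
\end{proof}

\subsection{Sign of the imaginary part}\label{sec:sign}

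\begin{prop}\label{prop:sign}
We have $\Im F<0$ in $S$.
\end{prop}

\begin{proof}
The harmonic function $\Im F$ is bounded above in $S$. Near $s_1$ this follows
from (c), since $c/(s-s_1)$ has negative imaginary part. By (a) and (b), we
have $\Im F<0$ on $i(0,\infty)$ and $\Im F=0$ on the rest of
$\partial S\setminus\{s_1\}$. Lindel\"of's principle gives $\Im F\leq0$. The
inequality is strict in $S$, because $\Im F$ is harmonic and not identically
zero.
\end{proof}

\subsection{The integral formula}\label{sec:poisson}

By Proposition~\ref{prop:sign}, the principal logarithm defines a holomorphic
function $f$ on $\mathbb H$ by
\[
 f(\zeta(s))=\log F(s),\qquad -\pi<\Im f<0.
\]
We compute the boundary values $h$ of $\Im f$. Let $b=\zeta(\max(s_1,0))$. By
Lemma~\ref{lem:dictionary}, $b=w(p)$ if $\chi=-1$, and $b=-1$ if $\chi=0$.
Lemma~\ref{lem:F} gives $h=0$ on $(b,\infty)$ and $h=-\pi$ on $(-1,b)$.

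Now let $t<-1$, and write $t=\zeta(i\eta)=w(\theta)$ with
$\theta=y(i\eta)\in\R^-$. By (a), $h(t)=\arg F(i\eta)=\arg Q(i\eta)$, so that
$G(\theta)=e^{-2ih(t)}$. As $\eta\downarrow0$, items (b) and (c) show that
$h(t)$ tends to $0$, $-\pi/2$ or $-\pi$, according as $s_1<0$, $s_1=0$ or
$s_1>0$. Thus $2i(\pi\chi-h(t))$ is a continuous logarithm of $G(\theta)$ whose
limit at the vertex is $0$, $i\pi$ or $0$. It is therefore the logarithm of
Theorem~\ref{thm:main}. Altogether, for $t\notin\{-1,b\}$,
\begin{equation}\label{eq:h}
 \frac{h(t)}\pi=\chi\,\mathbf 1_{\{t<b\}}
 -\frac{\log G(\theta)}{2i\pi}\,\mathbf 1_{\{t<-1\}}.
\end{equation}

Fix $s_*\in[\max(\tau,0),\beta]$ and put $z_0=\zeta(s_*)$. Since $s_*>s_1$, the
function $F$ is continuous and positive at $s_*$. Formula \eqref{eq:schwarz}
remains valid for this real $z_0$. Indeed, it extends by continuity to every
base point in $(b,\infty)$, because $h$ vanishes there. This covers $s_*>0$. If
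$s_*=0$, then $\chi=0$ and $z_0=b=-1$. We then let the base point decrease to
$-1$, and use monotone convergence on $[-2,-1]$, where $h\leq0$.

Insert \eqref{eq:h} into \eqref{eq:schwarz}, with $z=w(\theta_2)$,
$\theta_2=y(s)$ and $s\in S$. When $\chi=-1$, the first term is evaluated by
\[
 \int_{-\infty}^b\Bigl[\frac1{t-z}-\frac1{t-z_0}\Bigr]\mathrm dt
 =\log\frac{z-b}{z_0-b}.
\]
In the second term, $t=w(\theta)$ goes from $-1$ to $-\infty$ as $\theta$ runs
through $\R^-$. Taking exponentials, we obtain
\begin{multline}\label{eq:almost}
 F(s)=\phi_1(y(s_*))\left(\frac{z_0-w(p)}{w(\theta_2)-w(p)}\right)^{-\chi}\\
 \times\exp\left\{\frac1{2i\pi}\int_{\R^-}\log G(\theta)
 \left[\frac{w'(\theta)}{w(\theta)-w(\theta_2)}
 -\frac{w'(\theta)}{w(\theta)-z_0}\right]\mathrm d\theta\right\}.
\end{multline}
By Lemma~\ref{lem:dictionary} and symmetry, $w$ maps $\G$ into
$\mathbb C\setminus(-\infty,-1]$. The right-hand side of \eqref{eq:almost} is
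therefore meromorphic in $\theta_2\in\G$. Like $\phi_1$, it commutes with
complex conjugation, because \eqref{eq:h} is real. By \eqref{eq:F} and
continuity, it equals $\phi_1$ on all of $\G\cap\{\Re\theta_2\leq0\}$. So it is
the required continuation of $\phi_1$.

If $v\geq0$, we take $s_*=\tau$. Then $y(s_*)=0$ and $z_0=w(0)$, and the value
of $\phi_1(0)=m_1$ is given by \eqref{eq:mass}. Formula \eqref{eq:almost} is
now \eqref{eq:main}, which proves Theorem~\ref{thm:main} in this case. \qed

\subsection{The constant when the vertex is negative}\label{sec:negative}

Assume $v<0$, that is, $\tau<0$. Formula \eqref{eq:almost} still holds, but the
origin now lies outside $\overline{\G}$, and we need another base point. Let
$n$ be the least integer such that $\tau+2n\beta\geq0$. With $Q$ as in
\eqref{eq:Q}, define
\begin{equation}\label{eq:K}
 K=\prod_{k=0}^{n-1}\frac{Q(-\tau-2k\beta)}{Q(\tau+2k\beta)}.
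\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $s\in[\tau,0]$. Then $\pm s\in[\tau,2\beta-\tau]$ and
$|s|\leq|\beta-s_0|-\beta\leq|s_0|$. By \eqref{eq:signs}, equation
\eqref{eq:reduced} holds at $s$ and at $-s$, with positive values of $\phi_1$
and $\phi_2$. Its two sines have no common zero, as $0<s_2-s_1<2\pi$. So
$Q(s)$ and $Q(-s)$ are finite and positive. Since $x$ is even,
\[
 \phi_1(y(s+2\beta))=\phi_1(y(-s))=\frac{Q(-s)}{Q(s)}\,\phi_1(y(s)).
\]
Iterating from $y(\tau)=0$ gives $\phi_1(y(s'))=Km_1$, where
$s'=\tau+2n\beta\in[0,2\beta)$. Take $s_*=\min(s',2\beta-s')$. Both $y$ and
$\zeta$ are invariant under $s\mapsto2\beta-s$, and $\zeta$ has period
$2\beta$. Hence $\phi_1(y(s_*))=Km_1$ and $z_0=\zeta(\tau)=w(0)$. Again
\eqref{eq:almost} is \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:correction}
The formula of \cite[Theorem 1]{FR19} needs correcting whenever $v<0$. Indeed,
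$\phi_1$ is non-constant by Proposition~\ref{prop:sign}, hence strictly
increasing on $(-\infty,0]$. As $y(s_*)<0$, we get $K<1$. If $\mu_2\leq0$, the
formula of \cite{FR19} thus gives $\phi_1/K\neq\phi_1$ on $\G$. If $\mu_2>0$,
then $s_1<s_0<0$, so $\gamma_1(\theta_1^-,v)>0$ and \cite{FR19} prescribes
$\chi=-1$. The resulting extra factor tends to $0$ as $\theta_2\to-\infty$, so
it cannot replace $K$.

For an example, take $\Sigma$ the identity, $\mu=(-2,1)^\top$,
$R^1=(1,-1)^\top$ and $R^2=(1,1)^\top$, which satisfy \eqref{eq:stable}. Then
$v=-1$, $p=1$, $\gamma_1(\theta_1^-,v)=3-\sqrt5>0$ and
$w(\theta_2)=\frac25(\theta_2+1)^2-1$. The choice $\chi=-1$ would give $\phi_1$
a pole at $-3$, which is impossible for the Laplace transform of a finite
measure on $\mathbb R_+$.
\end{rem}

\end{document}
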